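\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{tm}{Lemma}
\newtheorem{thm}[tm]{Theorem}
\newtheorem{prop}[tm]{Proposition}

\begin{document}

\title{Torsion of elliptic curves over totally $\ell$-adic and totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how large the degree of a number field must be for an elliptic curve over it to have a point of prime order $p$, when given places of $\Q$ are required to split completely. First, we show unconditionally that any finite set of primes can be made to split in degree $O(p^22^{p/3})$. Secondly, we show that one split prime forces the logarithm of the degree to be $\gg p/(r+1)$, where $r$ is the dimension of the positive rank part of $J_0(p)^-$. Finally, we show that the real place can be made to split in degree about $p^2/24$, provided that every simple factor of $J_0(p)^+$ has positive rank, as the Birch and Swinnerton-Dyer conjecture predicts.
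\end{abstract}

\section{Introduction.}

Mazur \cite{maz} classified the torsion groups of elliptic curves over $\Q$, and Merel \cite{mer} proved that only finitely many groups occur in each degree $d$. A new proof for torsion of prime order is given by Yap \cite{yap}. The classification now reaches degrees 5 and 6 \cite{naj5,naj6}. For general $d$, Oesterl\'e showed that a torsion prime is at most $(3^{d/2}+1)^2$. Derickx and Stoll \cite{ds} obtain the bound $3d+1$ for large $d$ from conjectures on the sparsity of newforms of unexpectedly high rank.

Najman \cite{naj} considered cubic fields one at a time, and looked for the smallest field over which a given group appears. We ask a question of the same kind for large groups, measuring fields by their degree and prescribing their local behaviour. With no local condition, Riemann--Roch gives infinitely many points of degree $O(p^2)$ on $X_1(p)$. By a theorem of Moret-Bailly \cite{mb}, finitely many places can always be required to split completely (see also \cite{rum}). That theorem gives no bound on the degree.

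We consider three problems:

1) Bound from above the degree needed for a point of order $p$ over a field in which given primes split completely.

2) Bound this degree from below.

3) Find the degree needed over totally real fields.

Let $w$ be the Atkin--Lehner involution of $X_0(p)$. Denote by $r(p)$ the dimension of the Zariski closure of $(1-w)J_0(p)(\Q)$. The factors of $J_0(p)^-=(1-w)J_0(p)$ have root number $+1$, so $r(p)$ is expected to be very small compared with $p$.

For 1), Theorem \ref{t1} gives the bound $L^3p^22^{p/3}$, where $L$ is the largest of the given primes. It comes from an effective form of Moret-Bailly's theorem at finite places, valid for every curve of positive genus over $\Q$ with a rational point (Proposition \ref{p1}).

For 2), Theorem \ref{t2} shows that if $\ell$ splits completely in a field of degree $d$ over which there is a point of order $p$, then
$$p\leq 240\,\ell^2\,(r(p)+1)(1+\log_\ell d).$$
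Both theorems are unconditional. They show that the least degree is $\exp(p^{1+o(1)})$ along any sequence of primes with $r(p)\leq p^{o(1)}$. No such bound on $r(p)$ is proved here.

For 3), Theorem \ref{t3} gives infinitely many curves in degree at most $(p-1)(p+13)/24$, which is the best possible order of magnitude for an infinite family. This theorem assumes that every simple factor of the Jacobian of $X_0(p)/w$ has positive rank.

These results fall short of the central problem of the subject, which is to bound the torsion over \emph{all} fields of degree $d$ by $d^{1+\varepsilon}$. We were unable to prove that bound, and nothing below improves the upper bounds for arbitrary fields.

The proof of Theorem \ref{t2} builds on the formal immersion method of Mazur \cite{maz2} and Kamienny \cite{kam}, and on Ogg's count of supersingular points \cite{ogg}. The idea of playing a small positive rank part against the gonality is used in \cite{ds}. That exponentially many $\ell$-adic numbers are needed to make many power sums vanish goes back to Arkhipov and Karatsuba \cite{ak,ark}, and Lemmas \ref{l1} and \ref{l2} are variants of their arguments. The passage from a local divisor near a cusp to a rational one also appears in \cite{yap}, there without a splitting condition.

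\section{Torsion over fields in which given primes split}

We write $v$ for the valuation on $\Q_\ell$, with $v(\ell)=1$. For $p\geq5$ the curve $Y_1(p)$ is a fine moduli space, so a point of $Y_1(p)(K)$ is an elliptic curve over $K$ with a $K$-rational point of order $p$.

We begin with a lemma on power sums.

\begin{tm}\label{l1}
Let $\ell$ be a prime, $m\geq1$ and $n\geq \ell^3m4^m$. There exist distinct nonzero $u_1,\ldots,u_n\in\Z_\ell$ such that
\begin{equation}\label{e1}
u_1^k+\cdots+u_n^k=0,\qquad k=1,\ldots,m.
\end{equation}
\end{tm}

\begin{proof}
Put $e=\lfloor m/(\ell-1)\rfloor$, so that $v(m!)\leq e$. Put
$$c=2e+2,\qquad a=c+1+\lfloor\log_\ell m\rfloor,\qquad n_0=\ell^a.$$
Since $\ell^{1/(\ell-1)}\leq2$, we have $m<n_0\leq\ell^3m4^m$.

Let $s_k(N)=1^k+\cdots+N^k$. From $s_k(\ell^{j+1})\equiv\ell\,s_k(\ell^j)\pmod{\ell^j}$ it follows by induction that $\ell^{a-1}$ divides $s_k(n_0)$. Hence $v(s_k(n_0)/k)\geq c$ for $k\leq m$, and
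$$Z(T)=\exp\Big(\sum_{k=1}^m\frac{s_k(n_0)}{k}T^k\Big)\in1+\ell^cT\Z_\ell[[T]].$$
Let $R(T)$ be the polynomial of degree at most $m$ that is congruent to $Z(T)\prod_{i=1}^m(1-iT)$ modulo $T^{m+1}$. Then $Q(X)=X^mR(1/X)$ is monic of degree $m$ and congruent to $\prod_{i=1}^m(X-i)$ modulo $\ell^c$. For $1\leq i\leq m$ we get
$$v(Q(i))\geq c,\qquad v(Q'(i))=v\big((i-1)!\,(m-i)!\big)\leq e.$$
By Hensel's lemma, $Q$ has a root $u_i\in\Z_\ell$ with $v(u_i-i)>e$. The integers $1,\ldots,m$ have valuation at most $e$, so $u_1,\ldots,u_m$ are distinct and nonzero. Taking the logarithm of $R(T)=\prod(1-u_iT)$ gives
$$u_1^k+\cdots+u_m^k=s_k(m)-s_k(n_0),\qquad k=1,\ldots,m.$$
So we obtain a solution of (\ref{e1}) by putting $u_i=i$ for $m<i\leq n_0$ and $u_i=0$ for $i>n_0$.

It remains to perturb this solution. The Jacobian matrix of (\ref{e1}) with respect to $u_1,\ldots,u_m$ is invertible. Thus near our solution, (\ref{e1}) defines an $\ell$-adic analytic manifold with coordinates $u_{m+1},\ldots,u_n$. None of the functions $u_i$ has zero germ on it. The same holds for $u_i-u_j$ with $i\neq j$: if $u_i=u_j$ at our solution, then the difference of the $i$-th and $j$-th basis vectors is a tangent vector, along which $u_i-u_j$ has derivative $2$. The product of all these germs is therefore nonzero, and any nearby point where it does not vanish has the required properties.
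\end{proof}

\begin{prop}\label{p1}
Let $X$ be a smooth projective geometrically connected curve over $\Q$ of genus $g\geq1$, and let $c\in X(\Q)$. Let $S$ be a finite set of primes with largest element $L$, and for $\ell\in S$ let $U_\ell$ be an open neighbourhood of $c$ in $X(\Q_\ell)$. Suppose that
$$n\geq L^3(2g-1)4^{2g-1}.$$
Then there are infinitely many pairwise disjoint effective divisors of degree $n$, defined over $\Q$, each of which consists of $n$ distinct points of $U_\ell$ for every $\ell\in S$.
\end{prop}

\begin{proof}
Put $m=2g-1$, let $J$ be the Jacobian of $X$, and let $t$ be a local parameter at $c$. A nonzero regular differential vanishes at $c$ to order at most $2g-2$. So there is a basis of regular differentials whose formal primitives at $c$ are
$$\lambda_j(t)=t^{k_j}+\cdots,\qquad 1\leq k_1<\cdots<k_g\leq m.$$

Fix $\ell\in S$. The series $\lambda_j$ converge near $0$ in $\Q_\ell$. For $x$ near $c$, the numbers $\lambda_j(t(x))$ are the coordinates of the logarithm of $[x-c]\in J(\Q_\ell)$. Consider the equations
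$$\varepsilon^{-k_j}\sum_{i=1}^n\lambda_j(\varepsilon u_i)=0,\qquad j=1,\ldots,g.$$
Their left sides extend analytically to $\varepsilon=0$, where they become $\sum_iu_i^{k_j}$. Lemma \ref{l1} gives a solution at $\varepsilon=0$ with the $u_i$ distinct and nonzero. At this solution the matrix $(k_ju_i^{k_j-1})$ has rank $g$. By the implicit function theorem there is a nearby solution for every sufficiently small $\varepsilon\neq0$.

Let $x_i\in U_\ell$ be the point near $c$ with $t(x_i)=\varepsilon u_i$. The $x_i$ are distinct and different from $c$. The class $\sum[x_i-c]$ has logarithm $0$, and for small $\varepsilon$ it lies in an open subgroup of $J(\Q_\ell)$ on which the logarithm is injective. So this class is $0$, and there is a function $\varphi_\ell\in H^0(X,\mathcal O(nc))\otimes\Q_\ell$ with simple zeros at $x_1,\ldots,x_n$.

Every function in $H^0(X,\mathcal O(nc))\otimes\Q_\ell$ that is close to $\varphi_\ell$ also has $n$ distinct zeros in $U_\ell$. These are all its zeros, since its degree is at most $n$. By weak approximation, choose $\varphi\in H^0(X,\mathcal O(nc))$ close to $\varphi_\ell$ for all $\ell\in S$. The required divisors are the zero divisors of $\varphi-a$, where $a\in\Q$ is sufficiently close to $0$ in $\Q_\ell$ for every $\ell\in S$.
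\end{proof}

Applied directly to $X_1(p)$, this would give a bound exponential in $p^2$. We do better by working on $X_0(p)$.

\begin{thm}\label{t1}
Let $S$ be a finite set of primes with largest element $L$, and let $p\geq17$ be a prime. There are infinitely many elliptic curves with distinct $j$-invariants, each having a point of order $p$ over a number field $K$ in which all primes of $S$ split completely and for which
$$[K:\Q]\leq L^3p^22^{p/3}.$$
\end{thm}

\begin{proof}
The map $X_1(p)\rightarrow X_0(p)$ has degree $(p-1)/2$ and is unramified at the cusps. The fibre over one of the two cusps of $X_0(p)$, say $c$, consists of rational points. So for every $\ell$ there is an open neighbourhood $U_\ell$ of $c$ in $X_0(p)(\Q_\ell)$ over which all geometric points of $X_1(p)$ are $\Q_\ell$-rational.

The genus of $X_0(p)$ satisfies $1\leq g\leq(p+1)/12$, so $2g-1<p/6$. Apply Proposition \ref{p1} with
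$$n=L^3(2g-1)4^{2g-1}\leq L^3p\,2^{p/3},$$
and pull the divisors back to $X_1(p)$. We get infinitely many closed points of degree at most $n(p-1)/2$, all of whose conjugates are $\Q_\ell$-rational for every $\ell\in S$. Hence all primes of $S$ split completely in their residue fields. Only finitely many of these points are cusps or have a given $j$-invariant.
\end{proof}

\textbf{Remark 1.} By Theorem \ref{t1} and the prime number theorem, the largest torsion prime over fields of degree at most $d$ that are split at $S$ is at least $(3-o(1))\log_2d$ as $d\rightarrow\infty$. The constant 3 does not depend on $S$.

\section{The smallest degree of a field with a split prime and given torsion}

In this section we show that the exponential in Theorem \ref{t1} is necessary when $r(p)$ is small.

\begin{tm}\label{l2}
Let $q_1,\ldots,q_d$ be nonzero elements of $\ell\Z_\ell$, with $d\geq1$, and let $b$ be an integer with $\ell^b>d$. Put $\pi_k=(q_1^k+\cdots+q_d^k)/k$ for $k\geq1$. Then the $\pi_k$ are not all zero, and the minimum of $v(\pi_k)$ is attained only for $k\leq4\ell b$.
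\end{tm}

\begin{proof}
Let $\nu=\min v(q_i)\geq1$ and $u_i=q_i/\ell^\nu$. The polynomial
$$h(y)=\sum_{j=b}^{2b-1}\binom{2b-1}{j}y^j(1-y)^{2b-1-j}\in\Z[y]$$
is congruent to $0$ modulo $y^b$ and to $1$ modulo $(1-y)^b$. So $\sum_ih(u_i^{\ell-1})$ is congruent modulo $\ell^b$ to the number of units among the $u_i$. This number lies between $1$ and $d$, so it is not divisible by $\ell^b$.

As $h(0)=0$, there is a $k_0$ with $1\leq k_0\leq(2b-1)(\ell-1)$ and $v(\sum u_i^{k_0})<b$. Thus $v(\pi_{k_0})<k_0\nu+b$. For $k>4\ell b$ we use $v(k)\leq k/2$ to get
$$v(\pi_k)-v(\pi_{k_0})>(k-k_0)\nu-\frac k2-b\geq\frac k2-k_0-b>0.$$
\end{proof}

\begin{thm}\label{t2}
Let $K$ be a number field of degree $d$ in which the prime $\ell$ splits completely. If an elliptic curve over $K$ has a $K$-rational point of prime order $p$, then
$$p\leq240\,\ell^2\,(r(p)+1)(1+\log_\ell d).$$
\end{thm}

\begin{proof}
We may suppose that $p>240\ell^2$. Let $E$ be the curve and $P$ the point. Put $r=r(p)$ and $b=1+\lfloor\log_\ell d\rfloor$.

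Consider one of the $d$ embeddings of $K$ into $\Q_\ell$. The kernel of reduction in $E(\Q_\ell)$ is a pro-$\ell$ group, and the reduction has at most $2\ell+1$ nonsingular points over $\F_\ell$. So $P$ has order $p$ in the component group. It follows that $E$ is a Tate curve, and that $\langle P\rangle$ is generated by a $p$-th root $q_i\in\ell\Z_\ell$ of its parameter. Hence, under this embedding, the point
$$x=\big(E/\langle P\rangle,\ E[p]/\langle P\rangle\big)\in X_0(p)(K)$$
lies in the residue disc of the cusp $\infty$ and has parameter $q_i\neq0$. Let $D\in J_0(p)(\Q)$ be the trace of $[x-\infty]$.

Let $V$ be the module of regular differentials on the smooth model of $X_0(p)$ over $\Z_\ell$. We write its elements as $f=\sum a_k(f)q^k\,dq/q$, with $a_k(f)\in\Z_\ell$. Let $B$ be the identity component of the Zariski closure of $(1-w)J_0(p)(\Q)$. Let $V^-\subseteq V$ be the submodule on which $w=-1$, and let $V^0\subseteq V^-$ consist of the differentials whose restriction to $B$ is zero. Since $B$ is stable under the Hecke operators, so is $V^0$. Since $B\subseteq(1-w)J_0(p)$, the quotient $V^-/V^0$ is free of rank $r$.

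Let $f\in V^0$. A nonzero multiple of $(1-w)D$ lies in $B$, and $wf=-f$, so the $\ell$-adic abelian integral of $f$ along $D$ is zero. On a residue disc this integral is computed by integrating the power series. With the notation of Lemma \ref{l2}, this gives
$$\sum_{k\geq1}\pi_k\,a_k(f)=0.$$
Divide by a $\pi_k$ of least valuation and reduce modulo $\ell$. By Lemma \ref{l2} we obtain $c_1,\ldots,c_m\in\F_\ell$, with $m\leq4\ell b$ and $c_m\neq0$, such that
\begin{equation}\label{e2}
\sum_{k=1}^mc_k\,a_k(f)=0\ \text{ in }\F_\ell\qquad\text{for all }f\in V^0.
\end{equation}

For $n=1,\ldots,r+1$ put $\Lambda_n(f)=\sum_{k\leq m}c_k\,a_k(T_nf)$. By (\ref{e2}) these are linear forms on the $r$-dimensional space $(V^-/V^0)\otimes\F_\ell$. So some nontrivial linear combination $\Lambda$ of them vanishes on $V^-$. Now $a_k(T_nf)$ is the sum of $a_{kn}(f)$ and an integral combination of coefficients of smaller index. The leading indices $mn$ of the $\Lambda_n$ are distinct, so
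$$\Lambda=\sum_{k=1}^M\gamma_k\,a_k,\qquad M=(r+1)m,$$
with $\gamma_k\in\F_\ell$ not all zero.

For every $f\in V$ we have $f-wf\in V^-$, and hence $\Lambda(f)-\Lambda(wf)=0$. As $w$ exchanges the two cusps, the divisor $M(\infty)+M(0)$ does not impose independent conditions on the regular differentials of $X_0(p)$ over $\F_\ell$. By Riemann--Roch there is a nonconstant function of degree at most $2M$ on this curve, defined over $\F_\ell$. By Ogg \cite{ogg}, the curve has at least $(\ell-1)(p+1)/12$ points over $\F_{\ell^2}$. Therefore
$$\frac{(\ell-1)(p+1)}{12}\leq2M(\ell^2+1).$$
Since $(\ell^2+1)/(\ell-1)\leq5\ell/2$, we conclude that
$$p\leq60\,\ell M\leq240\,\ell^2(r+1)b.$$
\end{proof}

\textbf{Remark 2.} Let $d_S(p)$ be the least degree of a field that is split at a fixed nonempty finite set $S$ of primes and over which there is a point of order $p$. Theorems \ref{t1} and \ref{t2} give
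$$\frac{p}{r(p)+1}\ll_S\log\big(2d_S(p)\big)\ll_Sp.$$
So $\log d_S(p)\asymp_S p$ for large primes $p$ with $r(p)$ bounded.

\section{Torsion over totally real fields}

The construction of Section 2 cannot work at the real place, because (\ref{e1}) has no nonzero real solution when $m\geq2$. On the other hand, a real point of $Y_1(p)$ does not have to lie near a cusp. This allows us to use $w$-invariant divisors on $X_0(p)$, on which the minus part of the Jacobian imposes no condition.

Let $X^+=X_0(p)/w$, let $g^+$ be its genus and let $J^+$ be its Jacobian. All newforms that occur in $J^+$ have root number $-1$. So the Birch and Swinnerton-Dyer conjecture predicts that every simple factor of $J^+$ has positive rank over $\Q$. By Gross and Zagier \cite{gz}, this holds for the factors whose newforms have analytic rank one.

\begin{thm}\label{t3}
Let $p\geq11$ be a prime, and suppose that every $\Q$-simple factor of $J^+$ has infinitely many rational points. Then there are infinitely many elliptic curves with distinct $j$-invariants, each having a point of order $p$ over a totally real field of degree at most
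$$\frac{(p-1)(p+13)}{24}.$$
\end{thm}

\begin{proof}
Let $c\in X^+(\Q)$ be the cusp. Choose a small open arc in the component of $X_0(p)(\R)$ that contains $\infty$. We take it so that it and its image under $w$ contain no cusps, no fixed points of $w$, and no points with $j=0$ or $1728$. Its image $I\subseteq X^+(\R)$ is an open arc in the component of $c$.

We claim that every complex point of $X_1(p)$ over $I$ is real. Both points of $X_0(p)$ over a point of $I$ are real, since $w$ is defined over $\Q$. Each is represented by a pair $(E,C)$ over $\R$. Complex conjugation acts on $C\simeq\Z/p\Z$ as an involution, hence by $\pm1$. As $(E,P)\simeq(E,-P)$, all points of $X_1(p)$ over $(E,C)$ are real, which proves the claim.

The map $X_1(p)\rightarrow X^+$ has degree $p-1$, and the Hurwitz formula gives $g^+\leq(p+13)/24$. So it suffices to find infinitely many effective divisors on $X^+$ of degree $\max(1,g^+)$ that are defined over $\Q$ and supported in $I$. If $g^+=0$, we take the rational points of $I$. From now on suppose that $g^+\geq1$.

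Let $G$ be the identity component of $J^+(\R)$, which is a compact real torus. We show that $J^+(\Q)\cap G$ is dense in $G$. As the level is prime, $J^+$ is isogenous to a product of simple abelian varieties $A_f$, one for each Galois orbit of newforms $f$ in $J^+$. The rational Hecke algebra of $J^+$ is the product of the Hecke fields $K_f$, and $[K_f:\Q]=\dim A_f$. The Hecke operators are defined over $\Q$, so they act on $G$, and the $f$-part of $H_1(G,\Q)$ has dimension one over $K_f$.

Let $H$ be the identity component of the closure of $J^+(\Q)\cap G$. It is a subtorus stable under the Hecke operators. Its image in each $A_f(\R)$ has positive dimension, because $A_f(\Q)$ is infinite. So $H_1(H,\Q)$ has nonzero $f$-part for every $f$. Hence $H_1(H,\Q)=H_1(G,\Q)$ and $H=G$.

Now consider the map
$$I^{g^+}\longrightarrow G,\qquad(y_1,\ldots,y_{g^+})\longmapsto[y_1+\cdots+y_{g^+}-g^+c].$$
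Since $I$ is Zariski dense in $X^+$, there is a nonempty open subset of $I^{g^+}$ on which the $y_i$ are distinct and $h^0(y_1+\cdots+y_{g^+})=1$. On this subset the map is a local diffeomorphism. Its image is therefore open, and contains infinitely many points $z\in J^+(\Q)$. For each of them, the class $z+g^+[c]$ contains exactly one effective divisor. This divisor is supported in $I$, and by uniqueness it is defined over $\Q$.
\end{proof}

\textbf{Remark 3.} The order of magnitude in Theorem \ref{t3} cannot be improved, even if the fields are arbitrary. By Frey \cite{frey}, if $X_1(p)$ has infinitely many points of degree at most $d$, then its gonality over $\Q$ is at most $2d$. By Abramovich \cite{abr}, this gonality is $\gg p^2$.

\begin{thebibliography}{99}

\bibitem{abr} D. Abramovich, \emph{A linear lower bound on the gonality of modular curves}, Int. Math. Res. Not. (1996), 1005--1011.

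\bibitem{ark} G. I. Arkhipov, \emph{On the Hilbert--Kamke problem}, Izv. Akad. Nauk SSSR Ser. Mat. 48 (1984), 3--52.

\bibitem{ak} G. I. Arkhipov and A. A. Karatsuba, \emph{On the local representation of zero by a form}, Izv. Akad. Nauk SSSR Ser. Mat. 45 (1981), 948--961.

\bibitem{ds} M. Derickx and M. Stoll, \emph{Prime order torsion on elliptic curves over number fields. Part I: Asymptotics}, arXiv:2505.14109.

\bibitem{frey} G. Frey, \emph{Curves with infinitely many points of fixed degree}, Israel J. Math. 85 (1994), 79--83.

\bibitem{gz} B. Gross and D. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. 84 (1986), 225--320.

\bibitem{kam} S. Kamienny, \emph{Torsion points on elliptic curves and $q$-coefficients of modular forms}, Invent. Math. 109 (1992), 221--229.

\bibitem{maz} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977), 33--186.

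\bibitem{maz2} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. 44 (1978), 129--162.

\bibitem{mer} L. Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. 124 (1996), 437--449.

\bibitem{mb} L. Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem II}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989), 181--194.

\bibitem{naj} F. Najman, \emph{Torsion of elliptic curves over cubic fields}, J. Number Theory 132 (2012), 26--36.

\bibitem{naj5} F. Najman, \emph{Classification of torsion of elliptic curves over quintic fields}, arXiv:2609.12846.

\bibitem{naj6} F. Najman, \emph{Classification of torsion of elliptic curves over sextic fields}, arXiv:2611.03933.

\bibitem{ogg} A. P. Ogg, \emph{Hyperelliptic modular curves}, Bull. Soc. Math. France 102 (1974), 449--462.

\bibitem{rum} R. Rumely, \emph{The Fekete--Szeg\H{o} theorem with local rationality conditions on curves}, arXiv:1203.1213.

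\bibitem{yap} J. W. Yap, \emph{A new proof of Merel's uniform boundedness theorem}, arXiv:2611.39721.

\end{thebibliography}

\end{document}
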